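\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}{\mathrm{ab}}

\title{The structure of finite dimensional amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a finitely generated amenable group of finite Assouad--Nagata dimension has a normal subgroup $N$ such that the quotient is virtually solvable of finite Hirsch length, and all finitely generated subgroups of $N$ are superpolynomially distorted. These subgroups have growth $\exp(n^{o(1)})$. Erschler and Mitrofanov proved that an infinite group of this kind virtually maps onto $\Z$, and asked whether it is elementary amenable. By our result the answer is positive if Grigorchuk's gap conjecture holds with any positive exponent. We obtain a positive answer unconditionally for residually solvable groups, for left-orderable groups and for groups acting faithfully on regular rooted trees. The proof is based on a Hilbert--Schmidt estimate for convolutions along F{\o}lner couples, and it also applies to amenable subgroups of non-amenable groups of finite dimension.
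\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

This paper studies the algebraic structure of amenable groups that are finite dimensional in the following sense.

\begin{definition}\label{def:AN}
A metric space has {\it Assouad--Nagata dimension} ($AN$-dimension) at most $d$ if there is $K\ge1$ with the following property. For each $r>1$ the space can be cut into pieces of diameter at most $Kr$, and the pieces can be painted with $d+1$ colors, so that two different pieces of one color are at distance greater than $r$.
\end{definition}

A finitely generated group is considered with the word length $l_S$ and the word metric of a finite symmetric generating set $S$. Polycyclic groups, solvable Baumslag--Solitar groups and lamplighter groups over $\Z$ have finite $AN$-dimension; see \cite{EM} for references.

Nowak \cite{Nowak} showed that amenable groups of finite $AN$-dimension have F{\o}lner sets of linear diameter. Erschler and Mitrofanov \cite{EM} obtained F{\o}lner couples of linear diameter. Using \cite{EO,EZ}, they deduced Shalom's property $H_{\rm FD}$. By \cite{Shalom}, an infinite group of this kind therefore has a finite index subgroup that maps onto $\Z$. Their theorem gives no information on the kernel of this map, and they ask in \cite[Question A]{EM} whether every finitely generated amenable group of finite $AN$-dimension is elementary amenable. The algebraic description of groups with such smallness properties is also singled out as a challenge in \cite{EZlac}.

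We construct a solvable quotient whose kernel can be controlled. The control is expressed in terms of distortion.

\begin{definition}\label{def:dist}
Let $\ell$ be a length function on a group $G$, for example a word length. A subgroup $N$ is {\it $\eps$-distorted} if for each finite symmetric set $T\subset N$ there is a constant $c$ such that
\[
\ell(h)\le c\, l_T(h)^{\eps}\qquad\text{for all } h\in\langle T\rangle .
\]
It is {\it superpolynomially distorted} if it is $\eps$-distorted for all $\eps>0$.
\end{definition}

The inequality is required for all $h$, so it bounds the growth of $\langle T\rangle$. We say that a finitely generated group has growth $\exp(n^{o(1)})$ if, for every $\eps>0$, its balls of radius $n$ have at most $\exp(n^\eps)$ elements when $n$ is large.

\begin{thmA}
Let $G$ be a finitely generated amenable group of finite $AN$-dimension. Then $G$ has a normal subgroup $N$ such that
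\begin{enumerate}
\item $G/N$ is virtually solvable of finite Hirsch length;
\item $N$ is superpolynomially distorted in $G$. In particular, every finitely generated subgroup of $N$ has growth $\exp(n^{o(1)})$.
\end{enumerate}
\end{thmA}

The base of a lamplighter group over $\Z$ and the subgroup $\Z[1/2]$ of $BS(1,2)$ are examples of such subgroups $N$. If $G$ is infinite, then $N$ has infinite index, because subgroups of finite index are undistorted. So Theorem A contains the virtual surjection onto $\Z$ found in \cite{EM}. Property $H_{\rm FD}$ is not used in the proof, and we obtain a uniform version of it in Corollary \ref{cor:HFD}.

Theorem A shows that only one obstruction to elementary amenability remains.

\begin{corol}\label{cor:dichotomy}
For a finitely generated amenable group $G$ of finite $AN$-dimension exactly one of the following holds.
\begin{enumerate}
\item $G$ is an extension of a locally virtually nilpotent group by a virtually solvable group of finite Hirsch length. In particular, $G$ is elementary amenable.
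\item $G$ has a finitely generated subgroup whose growth is $\exp(n^{o(1)})$ and is not polynomial.
\end{enumerate}
\end{corol}

No group as in (2) is known. Grigorchuk's gap conjecture excludes such groups even in its weak form, where the exponent $1/2$ is replaced by an arbitrary $\beta>0$. Thus the weak gap conjecture implies a positive answer to Question A of \cite{EM}. So does a positive answer to \cite[Question 1]{EM}, which asks whether groups of intermediate growth have infinite asymptotic dimension. We do not settle Question A: we are unable to exclude case (2) in general.

The main step of the proof does not require a word metric, and so it applies to subgroups. In the next statement $\Gamma$ need not be amenable, and $G$ may be distorted in $\Gamma$.

\begin{thmB}
Let $G$ be a finitely generated amenable subgroup of a finitely generated group $\Gamma$ of finite $AN$-dimension. For every $\eps>0$ there is a normal subgroup $N_\eps$ of $G$ such that $G/N_\eps$ is virtually solvable and $N_\eps$ is $\eps$-distorted in $\Gamma$.
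\end{thmB}

Together with the known cases of the gap conjecture, this answers Question A for several classes of groups.

\begin{corol}\label{cor:classes}
Let $G$ be as in Theorem B. Then $G$ is elementary amenable in each of the following cases:
\begin{enumerate}
\item $G$ is residually solvable;
\item $G$ acts faithfully on a regular rooted tree of finite degree;
\item $G$ is left-orderable;
\item $G$ is torsion-free and its cyclic subgroups are undistorted in $\Gamma$.
\end{enumerate}
If Babai's conjecture on diameters of finite simple groups is true, the same holds whenever $G$ is residually finite.
\end{corol}

\begin{corol}\label{cor:subgroups}
Let $G$ be as in Theorem B. Then either $G$ virtually maps onto $\Z$, or $G$ has growth $\exp(n^{o(1)})$. The second case holds, in particular, if $G$ is simple or torsion.
\end{corol}

The idea of the proof is as follows. Convolution with the uniform measure on a set from a F{\o}lner couple is an operator of bounded Hilbert--Schmidt norm. A long product of such operators is very small on a subspace of bounded codimension. This is in the spirit of the finite dimensionality theorems of Colding and Minicozzi \cite{CM} and Kleiner \cite{Kleiner}, although we use neither harmonic functions nor volume doubling. The subspaces depend on the scale and need not converge. We therefore treat all scales at once, and obtain an action of $G$ on a finitely generated module over the ring of bounded sequences. As in the proofs of the polynomial growth theorem \cite{Gromov,Kleiner}, the Tits alternative then gives a virtually solvable quotient.

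Section \ref{sec:background} collects the definitions and the known results that we use. In Section \ref{sec:conv} we prove Theorem \ref{thm:main}, a more general form of Theorem B. In Section \ref{sec:proofA} we show that for a word metric one subgroup $N$ works for all $\eps$, and we prove the corollaries. Section \ref{sec:questions} contains an example and open questions.

\section{Definitions and background}\label{sec:background}

\subsection{Length functions and F{\o}lner couples}

A {\it length function} on $G$ is a function $\ell:G\to[0,\infty)$ with $\ell(e)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$, whose balls $B(r)=\{g:\ell(g)\le r\}$ are finite. We identify finitely supported functions on $G$ with elements of the group ring $\R[G]$, and write convolution as a product.

\begin{definition}\label{def:couples}
The pair $(G,\ell)$ has {\it controlled F{\o}lner couples} if there are $C,K\ge 1$ such that for every $r\ge1$ some non-empty set $F\subset B(Kr)$ satisfies
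\[
\#\bigl(B(r)F\bigr)\le C\,\#F .
\]
\end{definition}

The couple is formed by $F$ and $B(r)F$. For a word length this is the notion of \cite{CGP,Tessera}, up to passing to inverses. The next lemma is a variant for subgroups of \cite[Theorem 3.1]{EM}. It is the only place where dimension is used.

\begin{lemma}\label{lem:couples}
Let $G$ be an amenable subgroup of a finitely generated group $\Gamma$ of finite $AN$-dimension, and let $\ell$ be the restriction to $G$ of the word length of $\Gamma$. Then $(G,\ell)$ has controlled F{\o}lner couples.
\end{lemma}

\begin{proof}
Take the pieces given by Definition \ref{def:AN} at scale $2r$ and intersect them with $G$. For pieces $A$ of one color the sets $AB(r)$ are disjoint. By amenability there is a finite non-empty set $\Phi\subset G$ with $\#(\Phi B(2Kr+r))\le2\#\Phi$. For some color, the pieces of this color that meet $\Phi$ have total cardinality at least $\#\Phi/(d+1)$. The corresponding sets $AB(r)$ lie in $\Phi B(2Kr+r)$. Hence one of these pieces satisfies $\#(AB(r))\le 2(d+1)\#A$. Choose $a\in A$ and put $F=A^{-1}a$. Then $F\subset B(2Kr)$ and $\#(B(r)F)\le2(d+1)\#F$.
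\end{proof}

\begin{lemma}\label{lem:invariant}
If $(G,\ell)$ has controlled F{\o}lner couples, there is $K'$ such that for every $r\ge1$ some probability measure $\nu$ on $B(K'r)$ satisfies $\|g\nu-\nu\|_1\le1/2$ for all $g\in B(r)$.
\end{lemma}

\begin{proof}
Choose an integer $q$ with $C\le(5/4)^q$, and let $F$ be the set of Definition \ref{def:couples} for the radius $qr$. For some $0\le i<q$ the set $F'=B(r)^iF$ satisfies $\#(B(r)F')\le\frac54\#F'$. Take for $\nu$ the uniform measure on $F'$, and put $K'=(K+1)q$.
\end{proof}

\subsection{Growth and the gap conjecture}

We say that a finitely generated group has {\it growth exponent at most $\beta$} if its balls of radius $n\ge 1$ have at most $\exp(cn^\beta)$ elements, for some $c$. If $N$ is $\eps$-distorted with respect to the word length of a finitely generated group, then all finitely generated subgroups of $N$ have growth exponent at most $\eps$.

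The weak gap conjecture states that, for some $\beta>0$, all groups of growth exponent at most $\beta$ are virtually nilpotent; see \cite{Grigorchuk}. The following cases are known.

\begin{thm}\label{thm:gap}
A finitely generated group $H$ of growth exponent at most $\beta$ is virtually nilpotent in each of the following cases.
\begin{enumerate}
\item $H$ is residually solvable and $\beta=1/7$ {\rm(Wilson \cite{Wilson}; see \cite{EberhardMaini} for better exponents)}.
\item $H$ acts faithfully on a rooted $d$-regular tree and $\beta=\beta(d)>0$ is small enough {\rm(Eberhard, Maini, Sabatini and Tracey \cite[Theorem 1.10 and its corollary]{EMST})}.
\item $H$ is residually finite, Babai's conjecture is true, and $\beta$ is a small enough absolute constant {\rm\cite[Theorem 1.10]{EMST}}.
\end{enumerate}
\end{thm}

\subsection{Nilpotent groups}

The {\it Hirsch length} $h$ of a virtually solvable group is the sum of the torsion-free ranks of the infinite factors in a subnormal series with abelian or finite factors. It is additive in extensions. We write $X_{\ab}$ for the abelianization of $X$ and $\gamma_i(X)$ for its lower central series. We need three standard facts.

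\begin{enumerate}[(N1)]
\item If $I$ is the augmentation ideal of $\Z[X]$, then $\gamma_i(X)\subset 1+I^i$. So if a power of $I$ annihilates a module, $X$ acts on it through a nilpotent group. This nilpotent group is torsion-free if the module is a $\Q$-vector space.
\item If $X$ is nilpotent and the image of a subgroup $X_1$ spans $X_{\ab}\otimes\Q$, then $h(X_1)=h(X)$. Indeed, by multilinearity the $i$-fold commutators of elements of $X_1$ span $(\gamma_i(X)/\gamma_{i+1}(X))\otimes\Q$.
\item If $X$ is finitely generated and nilpotent, and $\pi$ is a finite dimensional unitary representation without non-zero invariant vectors, then $H^1(X,\pi)=0$; see \cite[Theorem 4.1.3]{Shalom}.
\end{enumerate}

\subsection{Automorphisms of modules}

The Tits alternative is known to extend from vector spaces to finitely generated modules; compare \cite[Chapter 13]{Wehrfritz}. We include the argument, since the ring that we use is far from Noetherian.

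\begin{lemma}\label{lem:tits}
Let a finitely generated amenable group $G$ act by automorphisms on a finitely generated module $M$ over a commutative ring $R$. Then the image of $G$ has a normal subgroup of finite index whose commutator subgroup is nilpotent.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_m$ generate $M$. For $s\in S$ write each $sx_i$ as a linear combination of $x_1,\dots,x_m$, and let $R_0$ be the subring generated by all the coefficients. It is Noetherian. The $R_0$-module $M_0=\sum R_0x_i$ is $G$-invariant, and the actions on $M$ and on $M_0$ have the same kernel.

If $M_0\ne0$, let $\p$ be maximal among the annihilators of its non-zero elements. This ideal is prime. The submodule $\{x\in M_0:\p x=0\}$ is non-zero, $G$-invariant and torsion-free over $R_0/\p$. So it embeds equivariantly in a finite dimensional vector space over the field of fractions of $R_0/\p$. Pass to the quotient and repeat. Since $M_0$ is Noetherian, we get a finite invariant filtration whose factors embed in finite dimensional linear representations of $G$.

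By Tits' theorem \cite{Tits} these representations have virtually solvable images. By the Lie--Kolchin--Mal'cev theorem \cite[Chapter 3]{Wehrfritz}, some normal subgroup $G_0$ of finite index is triangular in each of them, over the algebraic closure. A power of the augmentation ideal of $[G_0,G_0]$ then annihilates every factor, so a larger power annihilates $M_0$. It remains to apply (N1).
\end{proof}

\section{Convolutions along F{\o}lner couples}\label{sec:conv}

By Lemma \ref{lem:couples}, the following statement implies Theorem B.

\begin{thm}\label{thm:main}
Let $G$ be a finitely generated amenable group, and let $\ell$ be a length function such that $(G,\ell)$ has controlled F{\o}lner couples. For every $\eps>0$ there is an $\eps$-distorted normal subgroup $N_\eps$ such that $G/N_\eps$ has a normal subgroup of finite index with nilpotent commutator subgroup.
\end{thm}

Distortion will be detected by almost invariant functions.

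\begin{lemma}\label{lem:support}
Let $\sigma\ne0$ be supported in $B(r)$, and let $T$ be a finite symmetric set with $\|t\sigma-\sigma\|_1\le\delta\|\sigma\|_1$ for all $t\in T$. If $h\in\langle T\rangle$ and $\delta\, l_T(h)<2$, then $\ell(h)\le2r$.
\end{lemma}

\begin{proof}
By the triangle inequality $\|h\sigma-\sigma\|_1<2\|\sigma\|_1$. So the supports of $h\sigma$ and $\sigma$ meet.
\end{proof}

Let $C$ and $K$ be as in Definition \ref{def:couples}. Put $L=2K+2$ and $r_j=L^j$. For $j\ge0$ choose a non-empty set $F_j\subset B(2Kr_j)$ such that
\[
A_{j+1}=B(2r_j)F_j\subset B(r_{j+1})\qquad\text{satisfies}\qquad \#A_{j+1}\le C\,\#F_j .
\]
Let $u_j$ be the uniform probability measure on $F_j$, and put
\[
\mu_0=\delta_e,\qquad \mu_j=u_0u_1\cdots u_{j-1}.
\]
By induction, $\mu_j$ is supported in $B(r_j)$.

Fix $\theta\in(0,1)$, and put $\eta=\theta/2$ and $m=\lceil4C/\theta^2\rceil$. For $g\in G$ let $i(g)$ be the least $i\ge0$ with $\ell(g)\le r_i$. We give $\R[G]$ the norm
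\[
\|w\|_\omega=\sum_g\omega(g)|w(g)|,\qquad\text{where }\ \omega(g)=\eta^{-i(g)}.
\]
The weight $\omega$ is bounded by a polynomial in $\ell$. Since $i(gh)\le\max(i(g),i(h))+1$, we have
\begin{equation}\label{eq:weight}
\|gw\|_\omega\le\eta^{-1}\omega(g)\|w\|_\omega .
\end{equation}

The next proposition is the main estimate of the paper. Its point is that $m$ does not depend on $j$.

\begin{prop}\label{prop:codim}
For every $j\ge1$ there is a linear map $p_j:\R[G]\to\R^m$, bounded for the norm $\|\cdot\|_\omega$, such that
\[
\|w\mu_j\|_1\le C_1\theta^j\|w\|_\omega\qquad\text{for all }w\in\ker p_j,
\]
where $C_1=1+\sqrt C/\theta$.
\end{prop}

\begin{proof}
For $i\ge1$ let $X_i$ be the Euclidean space of functions on $A_i$ with the norm
\[
\|\sigma\|_{X_i}^2=\#A_i\sum_{x}\sigma(x)^2 .
\]
By the Cauchy--Schwarz inequality, $\|\sigma\|_1\le\|\sigma\|_{X_i}$. For $i\ge0$ and $x\in B(2r_i)$ the function $xu_i$ belongs to $X_{i+1}$, and
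\begin{equation}\label{eq:point}
\|xu_i\|^2_{X_{i+1}}=\#A_{i+1}/\#F_i\le C .
\end{equation}
For $i\geq 1$ consider the operator $T_i:X_i\to X_{i+1}$, $T_i\sigma=\sigma u_i$. The functions $\delta_x/\sqrt{\#A_i}$, $x\in A_i$, form an orthonormal basis of $X_i$. Hence \eqref{eq:point} bounds the Hilbert--Schmidt norm of $T_i$:
\begin{equation}\label{eq:HS}
\sum_n s_n(T_i)^2\le C .
\end{equation}
Here $s_1\ge s_2\ge\dots$ denote the singular values, continued by zeros.

Fix $j$. A part of $w$ that lies far from the identity can be fed to the operators $T_i$ only when $i$ is large, and we store it in additional coordinates until then. For $1\le i\le j$ put $\mathcal H_i=X_i\oplus\dots\oplus X_j$. For $i<j$ define $S_i:\mathcal H_i\to\mathcal H_{i+1}$ by
\[
S_i(x_i,\dots,x_j)=(T_ix_i+\eta x_{i+1},\ \eta x_{i+2},\ \dots,\ \eta x_j).
\]
This operator differs from $T_i$, extended by zero, by an operator of norm at most $\eta$. Thus $s_n(S_i)\le s_n(T_i)+\eta$. By the inequality of arithmetic and geometric means and \eqref{eq:HS}, the $m$-th exterior power of $S_i$ satisfies
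\[
\|\Lambda^mS_i\|^{1/m}=\Bigl(\prod_{n\le m}s_n(S_i)\Bigr)^{1/m}\le\eta+\frac1m\sum_{n\le m}s_n(T_i)\le\eta+\sqrt{C/m}\le\theta .
\]
Let $\Pi=S_{j-1}\cdots S_1:\mathcal H_1\to X_j$; for $j=1$ this is the identity. Norms of exterior powers are submultiplicative, so
\[
s_m(\Pi)\le\|\Lambda^m\Pi\|^{1/m}\le\theta^{j-1}.
\]
Therefore there is a subspace $E\subset\mathcal H_1$ of codimension less than $m$ on which $\Pi$ has norm at most $\theta^{j-1}$.

For $w\in\R[G]$ let $w^{(i)}$ be its restriction to $\{g:i(g)=i\}$. The function $w^{(i)}\mu_i$ is supported in $B(2r_i)$. By \eqref{eq:point}, the function $w^{(i)}\mu_{i+1}=(w^{(i)}\mu_i)u_i$ lies in $X_{i+1}$ and has norm at most $\sqrt C\|w^{(i)}\|_1$ there. Hence the vector
\[
Z(w)=\bigl(w^{(0)}\mu_1,\ \eta^{-1}w^{(1)}\mu_2,\ \dots,\ \eta^{-(j-1)}w^{(j-1)}\mu_j\bigr)\in\mathcal H_1
\]
has norm at most $\sqrt C\|w\|_\omega$. By induction on $i$, the first coordinate of $S_{i-1}\cdots S_1Z(w)$ is $(w^{(0)}+\dots+w^{(i-1)})\mu_i$, and its other coordinates are those of $Z(w)$ multiplied by $\eta^{i-1}$. In particular,
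\[
\Pi Z(w)=(w^{(0)}+\dots+w^{(j-1)})\mu_j .
\]
The remaining part of $w$ has $l_1$-norm at most $\eta^j\|w\|_\omega$. So if $Z(w)\in E$, then
\[
\|w\mu_j\|_1\le(\sqrt C\theta^{j-1}+\eta^j)\|w\|_\omega\le C_1\theta^j\|w\|_\omega .
\]
We take for $p_j$ the composition of $Z$ with a linear map $\mathcal H_1\to\R^m$ whose kernel is $E$.
\end{proof}

Now we put all scales together. Let $R$ be the ring of bounded real sequences $(a_j)_{j\ge1}$. Let $\mathcal W$ be the set of sequences $(w_j)_{j\ge1}$ in $\R[G]$ with $\sup_j\|w_j\|_\omega<\infty$. It is an $R$-module under coordinatewise multiplication. By \eqref{eq:weight}, $G$ acts on it by left multiplication, and this action is $R$-linear. Left translations preserve the $l_1$-norm, so the submodule
\[
\mathcal W_0=\Bigl\{(w_j)\in\mathcal W:\ \sup_j\theta^{-j}\|w_j\mu_j\|_1<\infty\Bigr\}
\]
is $G$-invariant. Put $M=\mathcal W/\mathcal W_0$, and let $v\in M$ be the class of the constant sequence $\delta_e$.

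\begin{lemma}\label{lem:module}
There are $e_1,\dots,e_m\in M$ such that the class of any sequence with $\sup_j\|w_j\|_\omega\le1$ is equal to $\sum a_ie_i$ for some $a_i\in R$ bounded by $2$ in absolute value. In particular, the $R$-module $M$ is finitely generated.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the unit ball of $\|\cdot\|_\omega$. The set $p_j(\mathcal B)$ is bounded in $\R^m$. Choose in it a basis of its linear span whose determinant, in absolute value, is at least half of the supremum over all such bases. By Cramer's rule, all points of $p_j(\mathcal B)$ have coordinates at most $2$ in absolute value in this basis. Lift the basis to elements $e_{i,j}\in\mathcal B$, adding zeros if it has fewer than $m$ elements.

Given $w_j\in\mathcal B$, we thus find numbers $|a_{i,j}|\le2$ such that $w_j-\sum_ia_{i,j}e_{i,j}$ lies in $\ker p_j$. This element has norm at most $1+2m$. By Proposition \ref{prop:codim}, the sequence of these differences belongs to $\mathcal W_0$. Let $e_i$ be the class of $(e_{i,j})_j$.
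\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\theta=L^{-1/\eps}$, and let $N_\eps$ be the kernel of the action of $G$ on $M$. By Lemmas \ref{lem:module} and \ref{lem:tits}, the quotient $G/N_\eps$ has the required form.

Let $T\subset N_\eps$ be finite and symmetric. Its elements fix $v$, so there is $c\ge1$ such that
\[
\|t\mu_j-\mu_j\|_1\le c\,\theta^j\qquad\text{for all }t\in T,\ j\ge1 .
\]
Let $h\in\langle T\rangle$ have $T$-length $n\ge1$, and let $j\ge1$ be minimal with $cn\theta^j<2$. Then $r_{j-1}=\theta^{-\eps(j-1)}\le(cn)^\eps$. By Lemma \ref{lem:support}, $\ell(h)\le2r_j\le2L(cn)^\eps$.
\end{proof}

\section{Proof of Theorem A. Consequences for groups of finite Assouad--Nagata dimension}\label{sec:proofA}

By Lemma \ref{lem:couples}, Theorem A is a particular case of the following statement.

\begin{thm}\label{thm:word}
Let $G$ be a finitely generated amenable group that has controlled F{\o}lner couples for a word length $\ell=l_S$. Then there are normal subgroups $N\le N_1$ of $G$ such that $G/N_1$ is virtually abelian, $N_1/N$ is torsion-free nilpotent of finite Hirsch length, and $N$ is superpolynomially distorted.
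\end{thm}

We first define the subgroups. Let $N_0$ be the subgroup given by Theorem \ref{thm:main} for $\eps=1/7$. By that theorem there is a normal subgroup $N_1\supset N_0$ of $G$ such that $N_1/N_0$ is nilpotent and $G/N_1$ is virtually abelian. Let $N$ be the intersection of the kernels of all homomorphisms from $N_1$ to torsion-free nilpotent groups. It is characteristic in $N_1$, and hence normal in $G$. Theorem \ref{thm:word} follows from Propositions \ref{prop:distorted} and \ref{prop:rank} below.

\subsection{Representations with unitary composition factors}

The next lemma uses that $\ell$ is a word length. It relies on the well-known fact that a harmonic cocycle grows at least as $\sqrt n$ along a random walk; see e.g.\ \cite{EO}.

\begin{lemma}\label{lem:H1}
If $\pi$ is a finite dimensional unitary representation of $G$ without non-zero $N_1$-invariant vectors, then $H^1(G,\pi)=0$.
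\end{lemma}

\begin{proof}
We may assume that $\pi$ is irreducible. Every cocycle $b$ satisfies $\|b(g)\|\le c\,l_S(g)$ for some $c$. We claim that there is a normal subgroup $D$ of $G$ without non-zero invariant vectors such that $b$ is a coboundary on every finitely generated subgroup $H\le D$ without non-zero invariant vectors.

Suppose first that $N_0$ has no non-zero invariant vectors, and take $D=N_0$. Let $T$ be a finite symmetric generating set of $H$. By strict convexity, the average of the operators $\pi(t)$, $t\in T$, does not have the eigenvalue $1$. So after subtracting a coboundary we may assume that $\sum_{t\in T}b(t)=0$. For the simple random walk $W_n$ on $(H,T)$ the process $b(W_n)$ is then a martingale, and
\[
\mathbb E\|b(W_n)\|^2=\frac n{\#T}\sum_{t\in T}\|b(t)\|^2 .
\]
The left side is $O(n^{2/7})$, because $N_0$ is $1/7$-distorted. Hence $b$ vanishes on $H$.

Otherwise $N_0$ acts trivially, by irreducibility. For $g\in N_0$ we then have $n\|b(g)\|=\|b(g^n)\|=O(n^{1/7})$, so $b(g)=0$. Thus $b$ is a cocycle of $G/N_0$. Since $N_1/N_0$ is nilpotent, the claim holds for $D=N_1$ by (N3).

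As $\pi$ is finite dimensional, all sufficiently large finitely generated subgroups $H\le D$ have no non-zero invariant vectors. The vector whose coboundary agrees with $b$ on $H$ is unique, so it does not change when $H$ grows. Subtracting its coboundary, we may assume that $b$ vanishes on $D$. For $x\in D$ and $g\in G$ we get $\pi(x)b(g)=b(xg)=b(g\cdot g^{-1}xg)=b(g)$. Therefore $b(g)=0$.
\end{proof}

Let $P=\frac1{\#S}\sum_{s\in S}s\in\Q[G]$, and let $I$ be the augmentation ideal of $\Z[N_1]$.

\begin{lemma}\label{lem:block}
Let $V$ be a finite dimensional complex representation of $G$ in which all eigenvalues of all elements of $G$ have modulus $1$. Assume that $V$ is generated by a vector that is annihilated by a power of $P-1$. Then a power of $I$ annihilates $V$.
\end{lemma}

\begin{proof}
On a composition factor of $V$ the traces of the elements of $G$ are bounded. By Burnside's theorem these elements span the full matrix algebra, on which the trace form is non-degenerate. So the image of $G$ is bounded, and the factor is unitary for a suitable scalar product.

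Say that a composition factor is of the first kind if $N_1$ acts on it trivially, and of the second kind otherwise. A factor of the second kind has no non-zero $N_1$-invariant vectors, since $N_1$ is normal. If $U$ and $U'$ are of different kinds, then $\operatorname{Hom}(U,U')$ has no such vectors either. By Lemma \ref{lem:H1},
\[
\operatorname{Ext}^1_G(U,U')=H^1(G,\operatorname{Hom}(U,U'))=0 .
\]
By induction on the length it follows that $V=V_1\oplus V_2$, where all composition factors of $V_1$ are of the first kind and all those of $V_2$ are of the second kind.

By strict convexity, $P-1$ is invertible on each factor of the second kind, and hence on $V_2$. So the generating vector lies in $V_1$, and $V=V_1$. Thus $I$ annihilates all composition factors of $V$.
\end{proof}

\subsection{Distortion of $N$}

\begin{prop}\label{prop:distorted}
The subgroup $N$ is superpolynomially distorted.
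\end{prop}

\begin{proof}
Fix an integer $k\ge2$ and a finite symmetric set $T\subset N$. We use the notation of Section \ref{sec:conv} with $\theta=L^{-k}$. Call $j$ {\it good} if every $h\in\langle T\rangle$ with $l_T(h)\le r_j^{k-1}$ satisfies $\ell(h)\le4r_j$. It suffices to show that all large $j$ are good. Indeed, it then follows that $\ell(h)\le4L\,l_T(h)^{1/(k-1)}$ for all but finitely many $h\in\langle T\rangle$, and $k$ is arbitrary. So we fix a non-principal ultrafilter $\U$ on the positive integers and show that $\U$-most $j$ are good. This is enough, since every infinite set belongs to some such ultrafilter.

\smallskip
{\it Step 1: localization.} Let $O$ be the quotient of $R$ in which sequences are identified if they agree for $\U$-most $j$. This is a local ring. Its maximal ideal $\m$ is the kernel of $\lim_\U$, and its residue field is $\R$. Let $M_\U$ be the quotient of $\mathcal W$ by the sequences for which $\theta^{-j}\|w_j\mu_j\|_1$ is bounded on some set of $\U$. It is an $O$-module and a $G$-equivariant quotient of $M$. We denote the image of $v$ again by $v$.

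By Lemma \ref{lem:module}, $V=M_\U/\m M_\U$ is a real representation of $G$ of dimension $n\le m$. By the same lemma, the image in $V$ of the set of sequences with $\sup_j\|w_j\|_\omega\le1$ is bounded. It is also convex and symmetric, and it spans $V$, so it defines a norm on $V$. By \eqref{eq:weight}, the operator norm of $g$ is at most $\eta^{-1}\omega(g)$, which is bounded by a polynomial in $\ell(g)$. Applying this to the powers of $g$ and $g^{-1}$, we see that all eigenvalues of $g$ on $V$ have modulus $1$.

Lift a basis of $V$ to elements $x_1,\dots,x_n\in M_\U$. By Nakayama's lemma they generate $M_\U$. For $s\in S$ choose a matrix $A_s$ over $O$ that represents the action of $s$ on these generators. Each $g\in G$ is represented by a product $A_g$ of such matrices, and $A_g$ reduces modulo $\m$ to the matrix of $g$ on $V$. By the Cayley--Hamilton theorem, the action of $g$ on $M_\U$ satisfies the characteristic polynomial of $A_g$. In the same way, $f(P)M_\U=0$ for the characteristic polynomial $f\in O[X]$ of $\frac1{\#S}\sum_s A_s$.

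\smallskip
{\it Step 2: choice of a vector.} Represent $f$ by monic real polynomials $f^{(j)}$ of degree $n$ with bounded coefficients, and let $\bar f$ be their $\U$-limit. Let $a$ be the multiplicity of $1$ as a root of $\bar f$. Choose $\rho\in(0,1)$ so that $\bar f$ has no other root within distance $2\rho$ of $1$. For $\U$-most $j$ the polynomial $f^{(j)}$ has exactly $a$ roots in the disc $|z-1|<\rho$, and they tend to $1$ along $\U$. Separating these roots from the others, we get a factorization $f^{(j)}=f_1^{(j)}f_2^{(j)}$ into real monic polynomials with bounded coefficients. Thus $f=f_1f_2$ in $O[X]$, where
\[
f_1\equiv(X-1)^a \pmod \m,\qquad |f_2^{(j)}(1)|\ge\rho^{n}\ \text{ for $\U$-most $j$}.
\]
Put $y=f_2(P)v$. Then $f_1(P)y=0$.

\smallskip
{\it Step 3: $N$ fixes $y$.} Let $R_0\subset O$ be the subring generated by the entries of the matrices $A_s$, the coefficients of $f_1$ and $f_2$, and the coefficients of some expression of $v$ through $x_1,\dots,x_n$. Let $R_1\subset O$ be its localization at $R_0\cap\m$. This is a Noetherian local ring containing $\Q$. Its maximal ideal is $\p=R_1\cap\m$, and its residue field is a subfield of $\R$.

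The module $\sum R_1x_i$ is $G$-invariant and contains $y$. So its submodule $Y=R_1[G]y$ is finitely generated over $R_1$. Consider the finite dimensional complex representation
\[
V'=(Y/\p Y)\otimes_{R_1/\p}\C .
\]
It is generated by the image of $y$, which is annihilated by $(P-1)^a$. The action of $g\in G$ on $Y$ satisfies the characteristic polynomial of $A_g$, whose coefficients lie in $R_1$. So the eigenvalues of $g$ on $V'$ are among its eigenvalues on $V$, and they have modulus $1$.

By Lemma \ref{lem:block}, $I^qY\subset\p Y$ for some $q$. Hence $I^{qi}Y\subset\p^iY$ for all $i$. By (N1), the group $N_1$ acts on the $\Q$-vector space $Y/\p^iY$ through a torsion-free nilpotent group. Therefore $N$ acts on this space trivially. By Krull's intersection theorem $\bigcap_i\p^iY=0$, and so $N$ fixes $y$.

\smallskip
{\it Step 4: conclusion.} Put $\sigma_j=f_2^{(j)}(P)\mu_j$. For $\U$-most $j$ this function is supported in $B(m+r_j)\subset B(2r_j)$. The sum of its values is $f_2^{(j)}(1)$, so $\|\sigma_j\|_1\ge\rho^n$. Since $T$ fixes $y$ and $\theta^j=r_j^{-k}$, there is a constant $c$ such that for $\U$-most $j$
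\[
\|t\sigma_j-\sigma_j\|_1\le c\,r_j^{-k}\|\sigma_j\|_1\qquad\text{for all }t\in T .
\]
For $\U$-most $j$ we also have $c/r_j<2$. By Lemma \ref{lem:support}, these $j$ are good.
\end{proof}

\subsection{The Hirsch length of the quotient}

The next lemma is modelled on the fact that the F{\o}lner function of $\Z\wr\Z$ is larger than exponential \cite{Erschler}.

\begin{lemma}\label{lem:finrank}
Let $H\le G$ be finitely generated, and let $D$ be the normal closure in $H$ of a finite set. Then $D_{\ab}\otimes\Q$ is finite dimensional.
\end{lemma}

\begin{proof}
The group $H$ acts on $E=D_{\ab}\otimes\Q$ by conjugation. It suffices to show that the conjugates of each $a\in D$ span a finite dimensional subspace of $E$. Suppose that this fails for some $a$, and fix a finite symmetric generating set $T$ of $H$. Let $E_n$ be the span of the conjugates of $a$ by elements of $T$-length at most $n$. If $E_n=E_{n+1}$, then $E_n$ is $H$-invariant, which is impossible. So for every $n\geq 8$ there are conjugates $a_i=x_iax_i^{-1}$, $1\le i\le n$, that are linearly independent in $E$ and satisfy $l_T(x_i)\le n$.

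The elements $a_i^p=x_ia^px_i^{-1}$ with $1\le i,p\le n$ lie in $B(cn)$, where $c\geq 1$ does not depend on $n$. Let $\nu$ be the measure given by Lemma \ref{lem:invariant} for $r=cn$. Let $D'$ be the kernel of $D\to E$, and let $\bar\nu$ be the image of $\nu$ on the set of cosets $D'\backslash G$. The elements $a_i$ generate a free action of $\Z^n$ on this set by left multiplication, and $\|a_i^p\bar\nu-\bar\nu\|_1\le1/2$ for $1\le i,p\le n$.

Fix $i$ and call the orbits of $a_i$ lines. Let $\Omega$ be the set of points whose mass exceeds $8/n$ times the mass of their line. Each line contains at most $n/8$ points of $\Omega$, and hence $\sum_{p=1}^n(a_i^p\bar\nu)(\Omega)\le n/8$. So $(a_i^p\bar\nu)(\Omega)\le1/8$ for some $p$, and $\bar\nu(\Omega)\le3/8$. Therefore the conditional entropy of a $\bar\nu$-random point, given its line, is at least $\frac12\log(n/8)$.

Describe a point by its $\Z^n$-orbit and by $n$ integer coordinates in this orbit. We have just bounded the entropy of each coordinate, given the orbit and all the other coordinates. Conditioning does not increase entropy, so by the chain rule the entropy of $\bar\nu$ is at least $\frac n2\log(n/8)$. It is also at most $\log\#B(K'cn)=O(n)$. This is a contradiction for large $n$.
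\end{proof}

\begin{prop}\label{prop:rank}
The group $N_1/N$ is torsion-free nilpotent of finite Hirsch length.
\end{prop}

\begin{proof}
The group $G/N_1$ is virtually abelian and hence finitely presented. So $N_1$ is the normal closure of a finite set. By Lemma \ref{lem:finrank}, there is a finitely generated subgroup $H\le N_1$ whose image spans $(N_1)_{\ab}\otimes\Q$.

Put $H_0=H\cap N_0$. The group $H/H_0$ is finitely generated and nilpotent, and hence finitely presented. By Lemma \ref{lem:finrank} again, there is a finitely generated subgroup $H_1\le H_0$ whose image spans $(H_0)_{\ab}\otimes\Q$. Since $H_1\le N_0$, its growth exponent is at most $1/7$. By Theorem \ref{thm:gap}(1), the group $\bar H_1=H_1/\bigcap_i\gamma_i(H_1)$ is virtually nilpotent.

Let $q$ be a homomorphism from $N_1$ onto a nilpotent group. Using (N2) twice, we get
\begin{align*}
h(q(N_1))=h(q(H))&\le h(H/H_0)+h(q(H_0))\\
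&=h(H/H_0)+h(q(H_1))\le h(H/H_0)+h(\bar H_1).
\end{align*}
The last expression is finite and does not depend on $q$. So there is a torsion-free nilpotent quotient $N_1/N'$ of maximal Hirsch length. If $N_1/N''$ is any torsion-free nilpotent quotient, then $N_1/(N'\cap N'')$ is one too. By maximality $N'/(N'\cap N'')$ has Hirsch length $0$, and being torsion-free it is trivial. Thus $N'\le N''$, and $N=N'$.
\end{proof}

This completes the proof of Theorem \ref{thm:word} and of Theorem A.

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:dichotomy}]
Let $N$ be as in Theorem A. If all its finitely generated subgroups have polynomial growth, then they are virtually nilpotent by \cite{Gromov}, and (1) holds. Otherwise (2) holds. The two cases exclude each other, because elementary amenable groups have no subgroups of intermediate growth \cite{Chou}.
\end{proof}

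\begin{proof}[Proof of Corollary \ref{cor:classes}]
It suffices to find $\eps$ such that all finitely generated subgroups $H\le N_\eps$ are virtually nilpotent. These subgroups have growth exponent at most $\eps$. So cases (1) and (2), and the last assertion, follow from Theorem \ref{thm:gap}. In case (4) the subgroup $N_{1/2}$ is trivial.

In case (3) take $\eps=1/7$ and argue as follows; compare \cite{Grigorchuk}. By Theorem \ref{thm:gap}(1), the quotient of $H$ by the intersection of its derived series $H^{(i)}$ is virtually nilpotent. Hence some $H^{(i)}/H^{(i+1)}$ is a torsion group. In a finitely generated group of subexponential growth, normal subgroups with solvable quotient are finitely generated \cite{Rosset}, so $H^{(i)}$ is finitely generated. A non-trivial finitely generated amenable left-orderable group maps onto $\Z$ \cite{Morris}, so $H^{(i)}$ is trivial. Thus $H$ is solvable, and it is virtually nilpotent by Theorem \ref{thm:gap}(1).
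\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:subgroups}]
An infinite finitely generated virtually solvable group virtually maps onto $\Z$. So if $G$ does not, then every $N_\eps$ has finite index in $G$ and is finitely generated. Hence $G$ has growth exponent at most $\eps$ for all $\eps>0$.
\end{proof}

Recall that $G$ has property $H_{\rm FD}$ if every unitary representation with non-zero first reduced cohomology has a non-zero finite dimensional subrepresentation. Combining the theorem of \cite{EM} with Lemma \ref{lem:H1}, we can take all these subrepresentations from one quotient.

\begin{corol}\label{cor:HFD}
A finitely generated amenable group $G$ of finite $AN$-dimension has a virtually abelian quotient $Q$ with the following property. Every unitary representation $\pi$ of $G$ with $\overline{H^1}(G,\pi)\ne0$ has a non-zero finite dimensional subrepresentation that factors through $Q$.
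\end{corol}

\begin{proof}
Take $Q=G/N_1$. Write $\pi$ as an orthogonal sum of finite dimensional irreducible representations and a representation without non-zero finite dimensional subrepresentations. The last summand has no reduced cohomology by \cite[Theorem A]{EM}. If all summands have no reduced cohomology, then neither does their sum. So $H^1(G,\pi')\ne0$ for one of the finite dimensional irreducible summands $\pi'$. By Lemma \ref{lem:H1} and irreducibility, $N_1$ acts trivially in $\pi'$.
\end{proof}

\section{Remarks and open questions}\label{sec:questions}

\begin{rem}
In Theorem A one cannot require $G/N$ to be virtually nilpotent. Let $\lambda$ be a root of modulus $1$ of the irreducible polynomial $x^4-x^3-x^2-x+1$. It is a unit and not a root of unity. The group $G=\Z[\lambda]\rtimes_\lambda\Z$ is polycyclic of exponential growth, and it has finite $AN$-dimension \cite{HigesPeng}. It acts on $\C$ by the isometries $z\mapsto\lambda^nz+x$. Non-zero elements of $\Z[\lambda]$ act as translations, so they generate undistorted subgroups. A superpolynomially distorted normal subgroup therefore meets $\Z[\lambda]$ trivially and commutes with it. Since $\Z[\lambda]$ is its own centralizer, such a subgroup is trivial.
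\end{rem}

\begin{rem}
Theorem \ref{thm:word} assumes only controlled F{\o}lner couples. So Theorem A and Corollary \ref{cor:dichotomy} hold for all finitely generated amenable groups with this property. The couples are used on all scales. For property $H_{\rm FD}$ a subsequence of scales is sufficient \cite[Corollary 3.13]{EZ}.
\end{rem}

Our argument gains a constant factor each time the radius is multiplied by $L$, and this is why it gives polynomial distortion of arbitrary degree. In $BS(1,2)$ the distortion of $\Z[1/2]$ is exponential.

\begin{question}
In Theorem A, can $N$ be chosen so that $l_S(h)\le c\log(1+l_T(h))$ on each finitely generated subgroup $\langle T\rangle\le N$, with $c$ depending on $T$?
\end{question}

If so, these subgroups have polynomial growth, and Question A of \cite{EM} has a positive answer. Alternatively, asymptotic dimension does not increase when passing to a subgroup, and it is bounded by the $AN$-dimension. So by Corollary \ref{cor:dichotomy} it would be enough to answer the next question, which is a common special case of the weak gap conjecture and of \cite[Question 1]{EM}.

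\begin{question}
Is every finitely generated group of finite asymptotic dimension and of growth $\exp(n^{o(1)})$ virtually nilpotent?
\end{question}

\end{document}
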